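\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EP}{\mathcal{EP}}
\newcommand{\HT}{\mathcal{HT}}

\begin{document}

\title{Chern numbers of diffeomorphic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kotschick's theorem that the Euler and Pontryagin numbers span all rational
combinations of Chern numbers determined by the oriented smooth manifold underlying a projective variety.
The examples it requires are complete intersections in $\C P^1\times\C P^N$, whose degrees are found by
solving linear equations. No surface geography, four-manifold topology or structure theory of cobordism
rings is used.

We also show by linear algebra that a combination of Hirzebruch--Todd numbers with this invariance
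property is a combination of the Euler number and the signature.
\end{abstract}

\maketitle

\section{Introduction}

Problem~31 on Hirzebruch's list of 1954~\cite{Hir} calls for the determination of those linear combinations
of Chern numbers that depend only on the topology of a smooth complex projective variety. Kotschick
announced the answer in~\cite[Theorem~1]{PNAS} and proved it in~\cite{Adv}. This note gives a simpler
proof, valid in all dimensions. It rests on one observation: the Chern numbers of a complete intersection in
$\C P^1\times\C P^N$ are affine-linear functions of the degrees of its equations in the variables of $\C P^1$.
The last section, which is independent of the others, contains an elementary proof of the comparison
between Pontryagin and Hirzebruch--Todd numbers in~\cite[Theorem~6]{PNAS}.

\section{The answer to Hirzebruch's question}

All varieties below are smooth, connected, complex projective and of positive dimension, and they carry the
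complex orientation. Linear combinations have rational coefficients.

\begin{thm}[Kotschick]\label{t:main}
For a linear combination $f$ of Chern numbers in complex dimension $n$ the following are equivalent:
\begin{enumerate}
\item $f(X)=f(X')$ whenever the varieties $X$ and $X'$ are orientation-preservingly diffeomorphic;
\item $f$ lies in the span of the Euler number $c_n$ and the Pontryagin numbers.
\end{enumerate}
\end{thm}

That (2) implies (1) is immediate, since the Euler and Pontryagin numbers are defined by the oriented real
tangent bundle. For the converse one has to construct enough diffeomorphic varieties with different Chern
numbers.

The construction in~\cite{Adv} starts from simply connected surfaces of non-zero signature that are
orientation-reversingly homeomorphic. Their existence, proved in~\cite{MA}, depends on the geography
theorems of Persson, Chen and Moishezon--Teicher and on Freedman's classification of four-manifolds.
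Projective bundles over these surfaces are shown to be diffeomorphic using theorems of Wall and Smale on
$h$-cobordisms, and their differences are recognized as generators of the rational complex cobordism ring by
Milnor's criterion. We replace all of this by a direct proof of the following statement, from which
Theorem~\ref{t:main} follows by taking products.

\begin{thm}\label{t:odd}
Let $n\geq 3$ be odd, and let $f$ be a linear combination of Chern numbers in dimension $n$ that is not a
multiple of $c_n$. Then there are orientation-preservingly diffeomorphic $n$-dimensional complete
intersections $X,X'\subset\C P^1\times\C P^{3n+1}$ with $f(X)\neq f(X')$.
\end{thm}

Apart from textbook material, the proof uses one result, Kreck's criterion~\cite[Theorem~D]{Kreck} for two
simply connected manifolds to be diffeomorphic. This is a general theorem of high-dimensional surgery, in
which complex structures play no part. It takes the place that the $h$-cobordism theorem has in~\cite{Adv}.

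Complete intersections have been used for similar purposes before. Libgober and Wood~\cite{LW} found
diffeomorphic ones with different multidegrees, and Kreck and Traving studied the classification by combining
the Lefschetz theorem with the criterion just mentioned~\cite[Section~8]{Kreck}. Closest to this note is the work
of Wang, Yu and Wang~\cite{WYW}, who reproved the case $n=3$ of Theorem~\ref{t:main} from a table of
diffeomorphic complete intersections in projective spaces. In that setting the degrees must satisfy non-linear
Diophantine equations. The additional factor $\C P^1$ makes the equations linear, and so allows us to solve
them in all odd dimensions at once.

\section{Two facts from topology}

A map is called $n$-connected if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. Let
$B\to BO$ be a fibration whose fibre has trivial homotopy groups in degrees $\geq n$. A normal
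$(n-1)$-smoothing of a manifold $X$ in $B$ is an $n$-connected map $X\to B$ lifting the classifying map of the
stable normal bundle. We need the following case of~\cite[Theorem~D]{Kreck}, which Kreck attributes to
Freedman~\cite{Fr}.

\begin{quote}
\emph{Let $n\geq 3$ be odd. Two closed simply connected smooth $2n$-manifolds are diffeomorphic if they have
the same Euler number and admit normal $(n-1)$-smoothings in the same $B$ that are bordant over $B$.}
\end{quote}

We apply it to zero sets of sections.

\begin{lem}\label{l:zero}
Let $n\geq 3$ be odd, and let $E$ be a real vector bundle over a closed simply connected manifold $W$.
Let $X,X'\subset W$ be $2n$-dimensional zero sets of sections of $E$ transverse to the zero section. If both
inclusions are $n$-connected, and $X$ and $X'$ have the same Euler number, then $X$ and $X'$ are
diffeomorphic.
\end{lem}

\begin{proof}
Let $\nu_W$ be the stable normal bundle of $W$. The map classifying $E\oplus\nu_W$ has a Moore--Postnikov
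factorization $W\to B\to BO$, in which $W\to B$ is $n$-connected and $B\to BO$ is a fibration as above.
Join the two sections by a transverse section of the pullback of $E$ to $W\times[0,1]$. Its zero set $V$ is a
bordism from $X$ to $X'$, whose stable normal bundle is the pullback of $E\oplus\nu_W$. Thus the composition
$V\to W\to B$ makes $V$ a bordism over $B$. The restrictions to $X$ and $X'$ are compositions of
$n$-connected maps, and so are normal $(n-1)$-smoothings. Since $X$ and $X'$ are simply connected, Kreck's
criterion applies.
\end{proof}

The second fact is folklore; the argument can be found in~\cite[Appendix~A]{Bel}.

\begin{lem}\label{l:finite}
For every closed manifold $W$ and every $r\geq 2$ there is an integer $M$ with the following property. Among
any $M+1$ oriented real vector bundles of rank $2r$ over $W$ with the same integral Euler and Pontryagin
classes, two are isomorphic.
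\end{lem}

\begin{proof}
The classes $p_1,\ldots,p_{r-1},e$ freely generate $H^*(BSO(2r);\Q)$. Hence the map of simply connected spaces
$$
BSO(2r)\longrightarrow K=K(\Z,4)\times K(\Z,8)\times\cdots\times K(\Z,4r-4)\times K(\Z,2r)
$$
that they define is an isomorphism on rational cohomology. Its homotopy fibre $F$ is simply connected, and has
finite homotopy groups by Serre's theorems. The bundles in question are classified by lifts of a single map
$W\to K$. By obstruction theory there are at most $M=\prod_{i\leq\dim W}\vert H^i(W;\pi_iF)\vert$ such lifts
up to homotopy.
\end{proof}

\section{Construction of the examples}

Let $s_k$ be the $k$-th power sum of the Chern roots. By Newton's identities, a linear combination of Chern
numbers in dimension $n$ is given by a polynomial $g\in\Q[s_1,\ldots,s_n]$ that is homogeneous of weight $n$,
where $s_k$ has weight $k$. We write $\partial_k=\partial/\partial s_k$. The same identities give
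$n\,\partial_nc_n=(-1)^{n-1}$.

Fix an odd $n\geq 3$, and put $r=2n+2$ and $W=\C P^1\times\C P^{3n+1}$. Then $\dim_{\C}W=n+r$, and
$H^*(W;\Z)=\Z[t,h]/(t^2,h^{n+r})$, where $t$ and $h$ are the hyperplane classes of the two factors. Let
$d_1,\ldots,d_r$ be distinct positive integers, to be chosen later, and set
$$
D=d_1\cdots d_r\ ,\qquad \sigma_k=n+r-\sum_{i=1}^r d_i^k\ ,\qquad
A_k(a)=\sum_{i=1}^r a_id_i^{k-1}\quad\text{for } a\in\Q^r,\ k\geq 0\ .
$$
We abbreviate $\sigma=(\sigma_1,\ldots,\sigma_n)$.

For a vector $a$ of positive integers, let $X_a\subset W$ be the zero set of a general holomorphic section of
$$
E_a=\OO(a_1,d_1)\oplus\cdots\oplus\OO(a_r,d_r)\ .
$$
The summands are very ample. By Bertini's theorem and the Lefschetz hyperplane theorem, applied to one
equation at a time, the section is transverse to the zero section, $X_a$ is a variety of dimension $n$, and the
inclusion $X_a\subset W$ is $n$-connected.

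The Chern roots of $E_a$ are the classes $d_ih+a_it$. Since $t^2=0$, its Euler class and power sums are
\begin{equation}\label{eq:E}
e(E_a)=D\bigl(h^r+A_0(a)\,h^{r-1}t\bigr)\ ,\qquad
s_k(E_a)=\Bigl(\sum_i d_i^k\Bigr)h^k+kA_k(a)\,h^{k-1}t\ .
\end{equation}
The class $s_k(X_a)$ is the restriction of
$$
s_k(W)-s_k(E_a)=\sigma_kh^k+2t^k-kA_k(a)\,h^{k-1}t\ .
$$
To compute $g(X_a)$ we substitute these classes into $g$, multiply by $e(E_a)$, and read off the coefficient of
$h^{n+r-1}t$. The Taylor expansion of $g$ stops at first order, again because $t^2=0$, and we obtain
\begin{equation}\label{eq:g}
g(X_a)=D\Bigl(2\,\partial_1g(\sigma)+A_0(a)\,g(\sigma)-\sum_{k=1}^n kA_k(a)\,\partial_kg(\sigma)\Bigr)\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
Diffeomorphic varieties have the same Euler number, so we may subtract a multiple of $c_n$ from $f$ and assume
$\partial_nf=0$. Being non-zero and of odd weight, $f$ then involves a variable $s_j$ with $j$ odd and $j<n$.
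As $r\geq n$, the polynomials $\sigma_1,\ldots,\sigma_n$ in $d_1,\ldots,d_r$ are algebraically independent. Hence
$\partial_jf(\sigma)$ is a non-zero polynomial in the $d_i$, and we choose the distinct positive integers $d_i$ so
that $\partial_jf(\sigma)\neq 0$.

The set
$$
I=\{1,3,\ldots,n\}\cup\{0,2,\ldots,3n+1\}
$$
has exactly $r$ elements. The linear forms $A_k$ with $k\in I$ are independent. Indeed, a non-trivial relation
$\sum\lambda_kA_k=0$ would give a non-zero polynomial $\sum\lambda_kx^k$ with at most $r$ terms and with the $r$
positive roots $d_i$, contrary to Descartes' rule of signs. We can therefore prescribe the values of these forms.
After clearing denominators we find $b\in\Z^r$ with
$$
A_j(b)\neq 0\ ,\qquad A_n(b)=-jA_j(b)\,\partial_jc_n(\sigma)\ ,\qquad
A_k(b)=0\quad\text{for } k\in I\setminus\{j,n\}\ .
$$

Take $M$ from Lemma~\ref{l:finite}, and choose $a\in\Z^r$ so large that the vectors $a+lb$ with $l=0,\ldots,M$
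have positive entries. These vectors have three properties.
\begin{enumerate}
\item[(i)] The bundles $E_{a+lb}$ have the same Euler and Pontryagin classes. Indeed, by~\eqref{eq:E} their
Euler classes agree, and so do their $s_k$ for even $k\leq 3n+1$. For larger even $k$ the $s_k$ vanish, as
$\dim_{\C}W=3n+2$. The Pontryagin classes are rational polynomials in the $s_k$ with $k$ even, and
$H^*(W;\Z)$ is torsion-free.
\item[(ii)] The varieties $X_{a+lb}$ have the same Euler number. Indeed, \eqref{eq:g} and $n\,\partial_nc_n=1$ give
$$
c_n(X_{a+lb})-c_n(X_a)=-lD\bigl(jA_j(b)\,\partial_jc_n(\sigma)+A_n(b)\bigr)=0\ .
$$
\item[(iii)] The numbers $f(X_{a+lb})$ are pairwise distinct. Indeed, \eqref{eq:g} and $\partial_nf=0$ give
$$
f(X_{a+lb})-f(X_a)=-lD\,jA_j(b)\,\partial_jf(\sigma)\ .
$$
\end{enumerate}
By (i) and Lemma~\ref{l:finite}, two of the $E_{a+lb}$ are isomorphic as real vector bundles. The corresponding
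varieties $X$ and $X'$ are diffeomorphic by (ii) and Lemma~\ref{l:zero}, and $f(X)\neq f(X')$ by (iii).

If the diffeomorphism reverses the orientation, we proceed as in~\cite{Adv} and replace $X'$ by the variety
defined by the complex conjugate equations. Conjugation is a diffeomorphism onto this variety, and it reverses
the orientation because $n$ is odd. The bidegrees are unchanged, and so by~\eqref{eq:g} is the value of $f$.
\end{proof}

To pass to even dimensions we use two classical facts~\cite[Theorems~16.7 and~16.8]{MS}. In any given
dimension, the square matrix of Chern numbers of the products of complex projective spaces is non-singular.
So is the square matrix of Pontryagin numbers of the products $\C P^{2i_1}\times\cdots\times\C P^{2i_k}$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $f$ satisfies (1). If $n$ is odd, then $f$ is a multiple of $c_n$. This is trivial for $n=1$, and
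follows from Theorem~\ref{t:odd} for $n\geq 3$.

Let $n$ be even. Subtracting a multiple of $c_n$, we arrange that $f$ vanishes on $(\C P^1)^n$. Subtracting a
combination of Pontryagin numbers, all of which vanish on $(\C P^1)^n$, we arrange that $f$ also vanishes on all
products of projective spaces of even complex dimensions.

Now let $Y$ and $Z$ be varieties of odd dimensions $i$ and $n-i$. By the Whitney formula, $f(Y\times Z)$ is a
linear combination of the Chern numbers of either factor when the other one is fixed. This combination
satisfies (1), and so is a multiple of the Euler number by the odd-dimensional case. Therefore
$$
f(Y\times Z)=\frac{c_i(Y)}{2^i}\,f\bigl((\C P^1)^i\times Z\bigr)
=\frac{c_i(Y)\,c_{n-i}(Z)}{2^n}\,f\bigl((\C P^1)^n\bigr)=0\ .
$$
Every product of projective spaces with an odd-dimensional factor is of the form $Y\times Z$. Thus $f$ vanishes
on all products of projective spaces, and so $f=0$.
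\end{proof}

As noted in~\cite{PNAS}, Novikov's theorem on the topological invariance of rational Pontryagin classes allows
one to replace diffeomorphisms by homeomorphisms in Theorem~\ref{t:main}. For maps that may reverse the
orientation there are separate results~\cite[Theorems~2 and~3]{PNAS}. In odd dimensions these also follow from
Theorem~\ref{t:odd}; we do not reprove them in even dimensions.

\section{Pontryagin numbers among the Hirzebruch--Todd numbers}

Let $n=2m$, and let $T_y=\sum_p T^py^p$ be the multiplicative genus belonging to the power series
$$
Q(y;x)=x+\frac{x(y+1)}{e^{x(y+1)}-1}=1+\frac{1-y}{2}\,x+\frac{(1+y)^2}{12}\,x^2+\cdots\ ;
$$
see~\cite[1.8]{TMAG}. Write $\HT_{2m}$ for the span of the Hirzebruch--Todd numbers $T^0,\ldots,T^{2m}$, and
$\EP_{2m}$ for the span of the Euler and Pontryagin numbers. The identity $Q(1/y;yx)=Q(y;-x)$ gives
$T^p=T^{2m-p}$, whence $\dim\HT_{2m}\leq m+1$. From $Q(-1;x)=1+x$ and $Q(1;x)=x/\tanh x$ we see that
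$T_{-1}=c_{2m}$, and that $T_1$ is the combination $L_m$ of Pontryagin numbers which computes the signature.

\begin{thm}[{Kotschick~\cite[Theorem~6]{PNAS}}]\label{t:HT}
The numbers $c_{2m}$ and $L_m$ form a basis of $\EP_{2m}\cap\HT_{2m}$.
\end{thm}

At the end of~\cite{PNAS} Kotschick asks for a proof that needs neither bordism theory nor the
Hirzebruch--Riemann--Roch theorem. One is obtained by keeping from his second proof only the products of
$\C P^1$ and $\C P^2$.

\begin{proof}[Proof of Theorem~\ref{t:HT}]
For $j=0,\ldots,m$ let $Z_j=(\C P^1)^{2m-2j}\times(\C P^2)^j$. The expansion of $Q$ gives
$$
T_y(Z_j)=(1-y)^{2m-2j}(1-y+y^2)^j\ .
$$
These polynomials vanish to different orders at $y=1$, so the matrix $(T^p(Z_j))$ has rank $m+1$. As
$\dim\HT_{2m}\leq m+1$, the evaluation map $v(f)=(f(Z_0),\ldots,f(Z_m))$ is injective on $\HT_{2m}$.

For $j<m$ all Pontryagin numbers of $Z_j$ vanish, because it has a factor $\C P^1$. Hence $v(\EP_{2m})$ lies in
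the span of $v(c_{2m})$ and $v(L_m)=(0,\ldots,0,1)$. These two vectors are independent, since
$c_{2m}(Z_0)\neq 0$. Both $c_{2m}$ and $L_m$ belong to $\EP_{2m}\cap\HT_{2m}$, and $v$ is injective on this
intersection, so they form a basis of it.
\end{proof}

\end{document}
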